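\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\HO}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\dimv}{\underline{\dim}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\ncHilb}{\mathrm{ncHilb}}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\sBPS}{\mathcal{BPS}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
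\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{t}}
\newcommand{\X}{\mathbf{x}}

\begin{document}

\title[Purity and positivity for finite subgroups of $\SL_3$]{Purity and positivity \\ for all finite subgroups of $\SL_3(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hilbert schemes of points of the orbifold $[\C^3/G]$ for an arbitrary finite subgroup $G<\SL_3(\C)$. We show that their vanishing cycle cohomology is pure, as is that of the stack of representations of the McKay quiver. This removes both hypotheses, commutativity of $G$ and isolatedness of the singularity, from the purity theorem of Davison, Ongaro and Szendr\H{o}i. We also determine exactly which groups satisfy the parity statement of that theorem. Finally, we prove that the generating functions of Hodge structures and of Euler characteristics remain positive after division by the contribution of points on a crepant resolution. This establishes, for every finite subgroup, the factorisations conjectured by those authors for abelian ones.
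\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G<\SL_3(\C)$ be a finite group, with irreducible representations $\rho_0={\rm triv},\rho_1,\ldots,\rho_{r-1}$. For $\dd\in\N^r$, let $\Hilb^\dd$ be the scheme of $G$-invariant ideals of $\C[x,y,z]$ with quotient isomorphic to $\rho_\dd=\bigoplus_i\rho_i^{\oplus d_i}$. Consider the series
\[
Z^G(\xx)=\sum_{\dd\in\N^r}\chi(\Hilb^\dd)\,\xx^\dd .
\]
For abelian $G$ it counts plane partitions coloured by the characters of $G$. For trivial $G$ it is MacMahon's function $M(t)=\prod_{m>0}(1-t^m)^{-m}$.

Davison, Ongaro and Szendr\H{o}i conjectured that, for abelian $G$, the series $Z^G(\xx)/M(t_0\cdots t_{r-1})^r$ has non-negative coefficients. They also proposed a quantized version, in which Euler characteristics are replaced by vanishing cycle cohomology \cite[Conjectures 3.1 and 4.7]{DOS}. Their main result \cite[Theorems 4.9 and 4.11]{DOS} assumes that $G$ is abelian and that $\C^3/G$ has an isolated singularity. It says that this cohomology is then pure and of a prescribed parity, so that the quantized series is positive before the division.

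In this paper we treat all finite subgroups. Purity always holds. The parity statement for the stack of representations holds if and only if $G$ preserves a line, contains the centre of $\SL_3(\C)$, or is the tetrahedral group (Theorem~\ref{thm:pure}). The positive factorisation holds for every $G$, both for Hodge structures (Theorem~\ref{thm:factor}) and for Euler characteristics (Theorem~\ref{thm:euler}).

Earlier work relies on extra symmetry. Product formulae are due to Young \cite{You} for abelian subgroups of $\mathrm{SO}(3)$, and motivic ones to Mozgovoy \cite{Moz} for subgroups of $\SL_2(\C)$ and to Mozgovoy and Reineke \cite{MR} for even dihedral groups. Descombes \cite{Des} computes refined invariants of toric quivers by localisation. The recent preprint \cite{TS} studies the coloured enumeration problem for groups which preserve a line, and we claim no priority for Theorem~\ref{thm:euler} in that range. For a general $G$, no torus preserves the volume form on $[\C^3/G]$ and the potential has no cut. Thus neither this localisation nor the dimensional reduction used in \cite{DOS} is available.

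We use instead the scaling action, for which the potential has weight three. Wall-crossing allows us to choose one stability condition for each dimension vector, and we choose the attractor stability condition of \cite{KS,MP}. We show that it forces an inequality on the weights of the deformation space of a graded module, and that this inequality leaves only five kinds of local model. The idea of constraining attractor-stable representations by a quadratic form comes from \cite{BMP}, and was carried out for $\C^3/\mu_3$ in \cite{BDLP}; see \cite{Xin} for further toric cases. The passage from purity to factorisation adapts the positivity argument for theta functions \cite{GHKK,DMa}, whose relation to framed moduli spaces is explained in \cite{Bri}. Theorem~\ref{thm:euler} also uses a theorem of Burcroff, Lee and Mou \cite{BLM}.

Section 2 contains the statements. In Section 3 we deduce the two factorisation theorems from purity and the list of local models. These are proved in Section 4.

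\medskip
\noindent{\bf Notation} \ We put $\delta=(\dim\rho_0,\ldots,\dim\rho_{r-1})$, $\xx^\dd=\prod_it_i^{d_i}$ and $t=\xx^\delta$. We write $|\dd|=\sum_id_i$, and compare dimension vectors componentwise. The centre of $\SL_3(\C)$ is denoted by $\mu_3$. If $g\in G$ has eigenvalues $e^{2\pi i\alpha_j}$ with $0\le\alpha_j<1$, then $\age(g)=\alpha_1+\alpha_2+\alpha_3$. Sums and products over $[g]$ run over the $r$ conjugacy classes of $G$.

\section{The McKay quiver: statements}

\subsection{The setup}

Write $V=\C^3$ and $A=\C[V]\rtimes G$. The McKay quiver $Q$ has $a_{ij}=\dim\Hom_G(V^*\otimes\rho_i,\rho_j)$ arrows from $i$ to $j$. A representation of $Q$ of dimension $\dd$ is a $G$-map $V^*\otimes\rho_\dd\to\rho_\dd$, that is, an equivariant triple of operators $x,y,z$. The function $f=\Tr(x[y,z])$ is the trace of a cubic potential on $Q$, and its critical points are the $A$-modules. An $A$-module is \emph{nilpotent} if it is supported at $0\in V$.

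We need three bilinear forms: the Euler form $(\dd,\ee)=\sum d_ie_i-\sum a_{ij}d_ie_j$, its antisymmetrisation $\langle\dd,\ee\rangle=(\dd,\ee)-(\ee,\dd)$, and
\begin{equation}\label{eq:c}
\begin{split}
c(\dd,\ee)&=3\sum_id_ie_i-\frac12\sum_{i,j}(a_{ij}+a_{ji})d_ie_j\\
&=\frac1{|G|}\sum_{g\in G}\bigl(3-\mathrm{Re}\Tr(g,V)\bigr)\,\overline{\Tr(g,\rho_\dd)}\,\Tr(g,\rho_\ee).
\end{split}
\end{equation}
We have $\langle\delta,-\rangle=0$. By \eqref{eq:c}, $c(\dd,\dd)$ is a positive integer unless $\dd\in\Z\delta$. Inside these forms we let a representation stand for its dimension vector.

Let $\Mst_\dd$ be the stack of $\dd$-dimensional representations of $Q$. Let $\ncHilb^\dd$ be the variety of such representations equipped with a $G$-invariant generator. These are smooth, of dimensions $-(\dd,\dd)$ and $d_0-(\dd,\dd)$. The critical locus of $f$ on $\ncHilb^\dd$ is $\Hilb^\dd$.

We work with monodromic mixed Hodge structures, following \cite{DMe}. Thus $\LL=\HO_c(\mathbb A^1,\Q)$, and $\LL^{1/2}$ is the vanishing cycle cohomology of $x^2$ on $\mathbb A^1$. For a smooth stack $U$ with a function $f$, put
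\[
\HO(U)_\vir=\HO(U,\varphi_f\Q)\otimes\LL^{-\dim U/2},
\]
with the convention $\varphi_0\Q=\Q$. We call $U$
\begin{itemize}
\item \emph{pure} if $\HO^i(U,\varphi_f\Q)$ is pure of weight $i$ for all $i$;
\item \emph{even} if $\HO^i(U,\varphi_f\Q)=0$ for odd $i$;
\item \emph{Tate} if $\HO(U,\varphi_f\Q)$ is a direct sum of integer powers of $\LL$.
\end{itemize}
We use the same words for cohomologically graded Hodge structures. The third property implies the first two. By duality, all three can be tested on compactly supported cohomology, as is done in \cite{DOS}.

Let $K$ be the Grothendieck ring of monodromic mixed Hodge structures, and $K_+\subset K$ the semiring of classes of pure graded objects. A pure object is semisimple and its weights record its degrees, so it is determined by its class.

\subsection{Purity and positivity}

\begin{theorem}\label{thm:pure}
Let $G<\SL_3(\C)$ be any finite subgroup.
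\begin{enumerate}
\item All the stacks $\Mst_\dd$ are pure.
\item They are all Tate if and only if $V$ is reducible or $\mu_3\subset G$.
\item They are all even if and only if $V$ is reducible, $\mu_3\subset G$, or $G\cong A_4$.
\end{enumerate}
Whenever one of these three properties holds for all $\Mst_\dd$, it holds for all $\ncHilb^\dd$, and for the semistable locus of $\Mst_\dd$ with respect to every stability condition.
\end{theorem}

Put $\HH_\dd=\HO(\ncHilb^\dd)_\vir$ and $\HH=\bigoplus_\dd\HH_\dd$. Let $\mathcal P$ be the pure $\N\delta$-graded Hodge structure with class
\begin{equation}\label{eq:P}
P(t)=\prod_{[g]}\ \prod_{m>0}\ \prod_{j=0}^{m-1}\bigl(1-\LL^{\age(g)-1+j-m/2}\,t^m\bigr)^{-1}.
\end{equation}
This is the contribution of the points of a crepant resolution; compare \cite{BBS}. We will see in Section~\ref{sec:wc} that for abelian $G$ it is the object $\mathcal P(a,b,c)$ of \cite{DOS}.

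\begin{theorem}\label{thm:factor}
For every finite $G<\SL_3(\C)$ there is a pure $\N^r$-graded Hodge structure $\HH^\red$ such that
\[
\HH\cong\mathcal P\otimes\HH^\red .
\]
In particular, the quotient of the weight series of $\HH$ by that of $\mathcal P$ is
\[
Z^G_\red(\xx,q^{1/2})=\sum_{\dd,i}\dim\HO^i(\HH^\red_\dd)\,(-q^{1/2})^i\,\xx^\dd .
\]
For the groups of Theorem~\ref{thm:pure}(3), its $\xx^\dd$ coefficient lies in $(-q^{1/2})^{d_0+(\dd,\dd)}\,\N[q^{\pm1}]$.
\end{theorem}

The tensor product here needs no twist, since $\langle\delta,-\rangle=0$. For abelian $G$, the last sentence is \cite[Conjecture 4.7]{DOS}. Some restriction on $G$ is needed there.

\begin{example}\rm
Let $G$ be the group of order $21$ generated by $\mu_7(1,2,4)$ and the cyclic permutation of the coordinates, and let $\rho_\dd=\rho_0\oplus V^*$. Since $V^*\otimes V^*\cong V^*\oplus V^{\oplus2}$, we have $\ncHilb^\dd=\mathbb A^1$. The function $f$ is a multiple of $x^3$, and is non-zero because $V\setminus\{0\}$ contains no orbit of size at most four. The coefficient of $\xx^\dd$ in $Z^G_\red$ is therefore $2$, although $d_0+(\dd,\dd)=1$.
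\end{example}

In this example $\chi(\Hilb^\dd)=1$. So the next result is not, in general, the specialisation of Theorem~\ref{thm:factor} at $q^{1/2}=\pm1$.

\begin{theorem}\label{thm:euler}
For every finite $G<\SL_3(\C)$, the series $Z^G(\xx)/M(t)^r$ has non-negative coefficients.
\end{theorem}

The exponent $r$ cannot be increased, since $\Hilb^\delta$ is a crepant resolution \cite{BKR} and has Euler characteristic $r$.

\subsection{BPS cohomology and local models}\label{sec:bps}

Let $\theta$ be a real linear form on $\Z^r$ with $\theta(\dd)=0$. A representation of dimension $\dd$ is \emph{$\theta$-semistable} if $\theta\ge0$ on its subrepresentations, and \emph{$\theta$-stable} if $\theta>0$ on the proper non-zero ones. Let $\Mst^\theta_\dd$ be the semistable stack and $\Msp^\theta_\dd$ its coarse moduli space.

We call $\theta$ \emph{generic for $\dd$} if $\theta(\ee)\ne0$ for all $\ee\le\dd$ outside $\Q\dd$. We call it \emph{attractive for $\dd$} if in addition
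\[
\ee\le\dd\ \text{ and }\ \langle\dd,\ee\rangle<0\quad\Longrightarrow\quad\theta(\ee)<0 .
\]
Small generic perturbations of $\langle\dd,-\rangle$ inside $\dd^\perp$ are attractive. Both properties pass from $\dd$ to the smaller vectors on its ray.

The BPS sheaf $\sBPS^\theta_\dd$ is obtained by applying $\varphi_f$ to the weight zero intersection complex of $\Msp^\theta_\dd$. It is defined to be zero if $Q$ has no stable representation of dimension $\dd$. Its hypercohomology is denoted by $\BPS^\theta_\dd$. We use two theorems of Davison and Meinhardt \cite[Theorems A and B]{DMe}, valid for arbitrary quivers with potential.

The first says that, for $\theta$ generic for $\dd$, there is an isomorphism in degrees $\le\dd$
\begin{equation}\label{eq:int}
\bigoplus_{\ee\in\Q\dd}\HO(\Mst^\theta_\ee)_\vir\cong\Sym\Bigl(\bigoplus_{0\ne\ee\in\Q\dd}\BPS^\theta_\ee\otimes\LL^{1/2}\otimes\HO(\mathrm B\C^*)\Bigr).
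\end{equation}
It also holds relatively over the coarse spaces. In particular, $\sBPS^\theta_\dd\otimes\LL^{1/2}$ is the first perverse cohomology of the direct image of the normalised vanishing cycle sheaf of $\Mst^\theta_\dd$.

The second says that, for any linear form $\theta$,
\begin{equation}\label{eq:hn}
\HO(\Mst_\dd)_\vir\cong\bigoplus\LL^{-\frac12\sum_{i<j}\langle\dd_i,\dd_j\rangle}\otimes\bigotimes_i\HO(\Mst^{\theta_i}_{\dd_i})_\vir .
\end{equation}
Here the sum is over decompositions $\dd=\dd_1+\dots+\dd_s$ whose slopes $\lambda_i=\theta(\dd_i)/|\dd_i|$ strictly increase, and $\theta_i=\theta-\lambda_i|\cdot|$.

Our main technical result computes the BPS cohomology for attractive $\theta$. For a symmetric quiver with potential $(Q^\circ,W^\circ)$, we write $\BPS_\kk(Q^\circ,W^\circ)$ for the BPS cohomology with respect to the zero stability condition.

\begin{proposition}\label{prop:models}
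Let $\theta$ be attractive for $\dd\neq 0$.
\begin{enumerate}
\item If $\dd\in\N\delta$, then $\BPS^\theta_\dd\cong\bigoplus_{[g]}\LL^{\age(g)-3/2}$.
\item Otherwise there are finitely many nilpotent $\theta$-polystable $A$-modules $\bigoplus_iM_i^{\oplus k_i}$ of dimension $\dd$, and $\BPS^\theta_\dd$ is the direct sum of one term $\BPS_\kk(Q^\circ,W^\circ)$ for each of them. The pair $(Q^\circ,W^\circ)$ depends only on the distinct stable summands $M_i$, which index its vertices. It is one of the following:
\begin{itemize}
\item[(T1)] one vertex, at most one loop, $W^\circ=0$;
\item[(T2)] two vertices, one arrow in each direction, no loops, $W^\circ=0$;
\item[(T3)] one vertex, two loops, $W^\circ=xy^2$;
\item[(C1)] one vertex, one loop, $W^\circ=x^3$;
\item[(C2)] one vertex, two loops, $W^\circ=x^3+y^3$.
\end{itemize}
\end{enumerate}
\end{proposition}

\section{Wall-crossing: the factorisation theorems}

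In this section we assume Theorem~\ref{thm:pure} and Proposition~\ref{prop:models}.

\subsection{Framed series}\label{sec:wc}

Add to $Q$ a vertex $\infty$ and an arrow $\infty\to0$. Writing $\infty$ also for the new basis vector, we have $\langle\ee,\infty\rangle=e_0$. We work in the completed quantum torus with product $\X^\dd\X^\ee=\LL^{-\langle\dd,\ee\rangle/2}\X^{\dd+\ee}$, over the completion of $K$ with respect to weights. Let
\[
S=\sum_{\dd\in\N^r}[\HO(\Mst_\dd)_\vir]\,\X^\dd .
\]
For each linear form $\theta$ there is a unique factorisation $S=S^\theta_{<0}S^\theta_0S^\theta_{>0}$ into series with constant term $1$ whose other exponents have the indicated sign under $\theta$. By \eqref{eq:hn}, the coefficients of $S^\theta_0$ are the classes $[\HO(\Mst^\theta_\dd)_\vir]$. Define $Z_\theta(\dd)$ by
\[
S^\theta_{>0}\,\X^\infty\,(S^\theta_{>0})^{-1}=\sum_\dd Z_\theta(\dd)\,\X^{\dd+\infty},
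\]
and put $Z_\theta=\sum_\dd Z_\theta(\dd)\,\xx^\dd$, a series in commuting variables.

Apply \eqref{eq:hn} to the framed quiver, with the linear form equal to $-1$ at $\infty$ and to $0$ elsewhere. The Harder--Narasimhan filtration of a framed representation is given by the subrepresentation generated at $\infty$. We obtain
\begin{equation}\label{eq:framed}
S\,\X^\infty=\Bigl(\sum_\dd[\HH_\dd]\,\X^{\dd+\infty}\Bigr)S .
\end{equation}
Hence $Z_\theta(\dd)=[\HH_\dd]$ when all coordinates of $\theta$ are positive.

Fix $N\ge|\delta|$ and discard all terms with $|\dd|>N$. Then $Z_\theta$ is constant on the chambers cut out by the walls $\gamma^\perp$, for primitive $\gamma\in\N^r$ with $|\gamma|\le N$. Let $\theta$ lie on exactly one wall $\gamma^\perp$, and write $S^\theta_0=S_\gamma(\X^\gamma)$. Set
\[
F_n(z)=\sum_kF_{n,k}z^k=\frac{S_\gamma(\LL^{-n/2}z)}{S_\gamma(\LL^{n/2}z)},
\]
so that $F_{-n}=F_n^{-1}$. The definition of the product gives
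\begin{equation}\label{eq:conj}
S^\theta_0\,\X^\ee\,(S^\theta_0)^{-1}=\sum_kF_{n,k}\,\X^{\ee+k\gamma},\qquad n=\langle\gamma,\ee\rangle .
\end{equation}
For $n>0$, the isomorphism \eqref{eq:int} gives
\begin{equation}\label{eq:F}
F_n(\LL^{n/2}w)=\Bigl[\Sym\Bigl(\bigoplus_{k>0}\BPS^\theta_{k\gamma}\otimes\LL^{1/2}\otimes\HO(\mathbb P^{kn-1})\,w^k\Bigr)\Bigr].
\end{equation}
By Theorem~\ref{thm:pure} and \eqref{eq:int}, each $\BPS^\theta_{k\gamma}$ is pure. Therefore $F_{n,k}\in K_+$ for $n\ge0$.

Let $\theta_\pm$ lie in the two adjacent chambers, with $\pm\theta_\pm(\gamma)>0$. Then $S^{\theta_+}_{>0}=S^\theta_0S^{\theta_-}_{>0}$, and \eqref{eq:conj} yields
\begin{equation}\label{eq:wc}
Z_{\theta_\pm}(\dd)=\sum_{k\ge0}F_{\pm n,k}\,Z_{\theta_\mp}(\dd-k\gamma),\qquad n=\langle\gamma,\dd+\infty\rangle .
\end{equation}

Now take $\gamma=\delta$. Then $n=1$ for every $\dd$, and every generic $\theta\in\delta^\perp$ is attractive. By Proposition~\ref{prop:models}(1) and \eqref{eq:F}, $F_1$ is the series \eqref{eq:P}. Thus
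\begin{equation}\label{eq:delta}
Z_{\theta_+}=P(t)\,Z_{\theta_-},
\end{equation}
wherever the wall $\delta^\perp$ is crossed. By the semistable version of \eqref{eq:framed}, $F_1$ is also the series of framed $\theta$-semistable representations. This is how $\mathcal P(a,b,c)$ is defined in \cite{DOS}.

\subsection{Proof of Theorem~\ref{thm:factor}}\label{sec:factor}

For $\theta$ in a chamber, define
\[
R_\theta=\begin{cases}Z_\theta/P(t)&\text{if }\theta(\delta)>0,\\ Z_\theta&\text{if }\theta(\delta)<0.\end{cases}
\]
By \eqref{eq:delta}, $R_\theta$ does not change across $\delta^\perp$. Across the other walls it satisfies \eqref{eq:wc}, because $n$ is unchanged when $\delta$ is added to $\dd$. We show by induction on $|\dd|$ that $R_\theta(\dd)\in K_+$ in every chamber.

We have $R_\theta(0)=1$. If $\dd\ne0$ and $d_0=0$, then $\X^\infty$ commutes with $\X^\ee$ for all $\ee\le\dd$, so $R_\theta(\dd)=0$. Suppose that $d_0>0$, and follow the ray
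\[
\theta_s=\theta-s\,\langle-,\dd+\infty\rangle,\qquad s\ge0 .
\]
After moving $\theta$ within its chamber, we may assume that the ray meets one wall at a time. It crosses $\gamma^\perp$ from the positive to the negative side if $n>0$, and in the other direction if $n<0$. In both cases, for $\gamma\ne\delta$, equation \eqref{eq:wc} reads
\begin{equation}\label{eq:rec}
R_{\rm before}(\dd)=R_{\rm after}(\dd)+\sum_{k>0}F_{|n|,k}\,R_{\rm after}(\dd-k\gamma).
\end{equation}
The sum lies in $K_+$ by induction. For $s\gg0$ we have $\theta_s(\delta)<0$ and $\theta_s(\dd)<0$, so $R_{\theta_s}(\dd)=Z_{\theta_s}(\dd)=0$. This completes the induction.

Taking all coordinates of $\theta$ positive and letting $N$ grow, we obtain a pure $\HH^\red$ with $[\HH]=[\mathcal P\otimes\HH^\red]$. Both objects are pure, so they are isomorphic. The parity statement follows from Theorem~\ref{thm:pure}, since $\HH^\red_\dd$ is a summand of $\HH_\dd$. \qed

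\subsection{Proof of Theorem~\ref{thm:euler}}

Let $\tau\colon K\to\Z$ be the trace of the monodromy. It is a ring homomorphism by the Thom--Sebastiani theorem. We have $\tau(\LL^{1/2})=1$, since $\LL^{1/2}$ lies in degree one and has monodromy $-1$.

By A'Campo's theorem \cite{AC}, the monodromy of the Milnor fibre at a critical point has Lefschetz number zero. So the alternating trace on the stalk of $\varphi_f\Q$ is $1$ at every critical point, and
\[
\tau[\HH_\dd]=\chi(\Hilb^\dd).
\]
Also $\tau P=M(t)^r$, and $\tau F_n=g_{\gamma,\theta}^{\,n}$, where $g_{\gamma,\theta}=\tau F_1$. The theorem therefore follows by applying $\tau$ to the induction of Section~\ref{sec:factor}, once we have the following statement.

\begin{proposition}
Let $\gamma$ be primitive and let $\theta$ be generic for $\dd=k\gamma$. Then the coefficient of $z^k$ in $g_{\gamma,\theta}(z)$ is non-negative.
\end{proposition}

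The proof uses the rank two positivity theorem of \cite[Section 1.2]{BLM}, which we state first. For primitive $\beta\in\Z^2$ and $g\in1+\X^\beta\Q[[\X^\beta]]$, let $T_{\beta,g}$ be the automorphism $\X^\ee\mapsto\X^\ee g^{\det(\beta,\ee)}$ of the completed commutative torus. Take a finite product of such automorphisms, with the $\beta$ in a strictly convex cone, and with $\beta$ to the left of $\beta'$ when $\det(\beta,\beta')>0$. It has a unique expression as a product in the opposite order. The theorem says that the coefficients of the new functions are polynomials, with coefficients in $\N$, in the coefficients of the old ones.

\begin{proof}
Suppose first that $\theta$ is attractive for $\dd$. Formula \eqref{eq:F} turns the direct sums of Proposition~\ref{prop:models} into products. The summands arising for $\gamma=\delta$ are sums of powers of $\LL^{1/2}$, and by Lemma~\ref{lem:modelcoh} below so are those of types (T1)--(T3). They contribute a factor with non-negative coefficients.

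Let $M$ be stable of type (C1) or (C2), with dimension vector $m\gamma$. Up to order $k$, the points $M^{\oplus j}$ together contribute $h(z^m)^m$, where $h$ is the series $\tau F_1$ of $(Q^\circ,W^\circ)$. By \eqref{eq:framed} for that quiver, $h$ records the Euler characteristics of the spaces of left ideals of finite codimension in its Jacobi algebra. For $\C[x]/(x^2)$ we get $h=1+z+z^2$. For $\C\langle x,y\rangle/(x^2,y^2)$ we may restrict to graded ideals. Each piece of positive degree has a basis of two alternating words, and a vector involving both words generates the whole of the next piece. So the non-monomial graded ideals form copies of $\C^*$, and counting the monomial ones gives $h=1+z/(1-z)^2$. This settles the attractive case.

In general we use induction on $|\dd|$, discarding exponents which are not $\le\dd$. The form $\theta+s\langle\gamma,-\rangle$ lies in $\gamma^\perp$, and is attractive for $s\gg0$. Perturb $\theta$ so that, at each of the finitely many points $\theta_0$ where this ray fails to be generic, the vectors $\ee\le\dd$ killed by $\theta_0$ span a plane. Let $\Gamma$ be the lattice of integer points of this plane. The form $\langle\gamma,-\rangle$ is non-zero on $\Gamma$. It suffices to show that non-negativity just after $\theta_0$ implies non-negativity just before it.

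Applying \eqref{eq:hn} on the two sides gives two factorisations of $S^{\theta_0}_0$. In each, the factors are indexed by the primitive dimension vectors $\beta\in\Gamma$, and have the form $S^{\theta'}_0$ for generic $\theta'\in\beta^\perp$. After $\theta_0$, the factor of $\beta$ is to the left of that of $\beta'$ when $\langle\beta,\beta'\rangle>0$. Before $\theta_0$ the order is reversed. By \eqref{eq:conj}, applying $\tau$ gives an identity between two products of the automorphisms
\[
\X^\ee\mapsto\X^\ee\,g_{\beta,\theta'}(\X^\beta)^{\langle\beta,\ee\rangle}.
\]

We now change the lattice, as in \cite[Appendix C]{GHKK}. Write $\Gamma=\Z\gamma\oplus\Z\gamma'$ with $\ell=\langle\gamma,\gamma'\rangle>0$, and put $\Gamma'=\Z\gamma\oplus\Z(\gamma'/\ell)$. The identity extends to $\Gamma'$, since series with constant term $1$ have unique $\ell$-th roots of the same kind. On $\Gamma'$ the form $\langle\,,\rangle$ is the determinant. If $\beta=j\beta_0$ with $\beta_0$ primitive in $\Gamma'$, then the automorphism attached to $\beta$ is $T_{\beta_0,g^j}$, where $g=g_{\beta,\theta'}(\X^\beta)$. For $\beta=\gamma$ we have $j=1$.

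By the theorem quoted above, the coefficient of $\X^\dd$ before $\theta_0$ is a polynomial over $\N$ in the same coefficient after $\theta_0$ and in coefficients of smaller degree. The latter are non-negative by induction.
\end{proof}

\section{Graded modules: the purity theorem}

We first prove Proposition~\ref{prop:models}. Until the end of Section~\ref{sec:sink}, $\theta$ is attractive for $\dd$. The words stable and semistable refer to $\theta$, and to $A$-modules whose dimension vector lies in $\Q\dd$ and is at most $\dd$. The stable factors of such a module are again of this kind.

\subsection{The weight inequality}

The group $\C^*$ acts on representations of $Q$ by scaling all arrows. We denote its elements by $\lambda$. A representation $M=\bigoplus_kM_k$ is \emph{graded} if the arrows raise degrees by one. The stable summands of a $\C^*$-fixed polystable module can be graded.

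For graded $M$ and $N$, the groups $\Hom_Q(M,N)$ and $\Ext^1_Q(M,N)$ are the kernel and cokernel of the usual map
\begin{equation}\label{eq:cx}
\Hom_G(M,N)\longrightarrow\Hom_G(V^*\otimes M,N).
\end{equation}
Give $\Hom_G(M_k,N_l)$ weight $k-l$, and $\Hom_G(V^*\otimes M_k,N_l)$ weight $1+k-l$. Then \eqref{eq:cx} is equivariant. For $M=N$, the action on the target is the scaling action, corrected by a change of basis so as to fix $M$. Thus $f$ has weight $3$.

For a representation $U$ of $\C^*$ with weights $w_1,\ldots,w_e$, put
\[
\kappa(U)=\sum_i(3-2w_i).
\]
A pair of weights $w,3-w$ contributes zero. Define $C(M,N)$ by
\[
\begin{split}
2C(M,N)={}&\kappa(\Hom_Q(M,N))-\kappa(\Ext^1_Q(M,N))\\
&+\kappa(\Hom_Q(N,M))-\kappa(\Ext^1_Q(N,M)).
\end{split}
\]

\begin{lemma}\label{lem:ineq}
If $M$ and $N$ are graded and semistable, then $C(M,N)\ge c(M,N)$.
\end{lemma}

\begin{proof}
Computing $\kappa$ on the terms of \eqref{eq:cx} gives
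\[
C(M,N)=c(M,N)+\sum_{k,l}(l-k)\langle M_k,N_l\rangle .
\]
Since $\langle M,N\rangle=0$, the last sum equals
\[
\sum_l\langle M,N_{\ge l}\rangle+\sum_k\langle N,M_{\ge k}\rangle .
\]
Now $N_{\ge l}$ is a submodule, so $\theta(N_{\ge l})\ge0$. As $\theta$ is attractive, $\langle\dd,N_{\ge l}\rangle\ge0$. Since $\dimv M$ is a positive multiple of $\dd$, the terms of the first sum are non-negative. The same argument applies to the second.
\end{proof}

\subsection{Local quivers}

Let $M_1,\ldots,M_s$ be non-isomorphic graded stable modules. For each pair $(M_i,M_j)$, choose a homogeneous basis of a graded complement to the image of \eqref{eq:cx}. These bases form the arrows of a quiver $Q'$. Its arrows carry weights, and it is symmetric because $\langle M_i,M_j\rangle=0$.

The space $N_\kk$ of $\kk$-dimensional representations of $Q'$ is a Luna slice at $M=\bigoplus_iM_i^{\oplus k_i}$. Expanding the cubic $f$ gives $f(M+n)=\Tr W'(n)$. Here $W'$ is a potential on $Q'$ of weight $3$, with terms of length two and three, and it does not depend on $\kk$.

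The quadratic part of $W'$ pairs arrows of weight $w$ with arrows of weight $3-w\ne w$. So it can be written as $\sum_ja_jb_j$, with all the arrows $a_j,b_j$ distinct. As in the splitting theorem of \cite{DWZ}, successive homogeneous substitutions in the $a_j$ and $b_j$ remove these arrows from all other terms. Thus, after a formal change of variables,
\[
W'=\sum_ja_jb_j+W^\circ ,
\]
where $W^\circ$ has weight $3$, has no terms of length less than three, and lives on the quiver $Q^\circ$ of the remaining arrows. The quiver $Q^\circ$ is symmetric. Its arrows from $i$ to $j$ form a basis of the kernel of the Hessian, which is $\Ext^1_A(M_i,M_j)$. Its Euler form takes the same value at $(\kk,\kk)$ as $(M,M)$, modulo $2$.

\begin{lemma}\label{lem:local}
Suppose that $W^\circ$ can be made polynomial by a further formal change of variables. Then, \'etale locally at $M$, the BPS sheaf is the extension by zero of the BPS sheaf of $(Q^\circ,W^\circ)$ near the origin.
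\end{lemma}

\begin{proof}
By Luna's theorem we may replace $Q$ by $(Q',W')$. The change of variables gives a formal $\GL_\kk$-equivariant automorphism of $N_\kk$ taking $\Tr W'$ to the polynomial $\Tr(\sum a_jb_j+W^\circ)$. It is a combination of finitely many polynomial covariants, with coefficients in the completed invariant ring. By Artin approximation \cite{Art}, we may take these coefficients to be defined on an \'etale neighbourhood of the origin in $N_\kk/\!/\GL_\kk$, without changing the linear part. By Luna's fundamental lemma, we get an \'etale map of quotients compatible with the two functions, and so with the BPS sheaves.

Finally, adding the split quadratic form $\sum\Tr(a_jb_j)$ does not change the normalised vanishing cycle sheaf on the stack. By the relative form of \eqref{eq:int}, it does not change the BPS sheaf either.
\end{proof}

\subsection{Multiples of $\delta$}

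\begin{proof}[Proof of Proposition~\ref{prop:models}(1)]
Let $\dd=n\delta$. The moduli space $Y$ of stable modules $E_y$ of dimension $\delta$ is a crepant resolution of $V/G$. There is an equivalence $\Psi\colon D^b(A)\to D^b(Y)$ with $\Psi E_y=\mathcal O_y$; see \cite{BKR} and \cite[Theorem 2.5]{CI}.

There are no other stable modules, by the argument of \cite[Section 8]{BKR} and \cite[Proposition 4.13]{DOS}, which we recall. Another stable module $M$, of dimension $m\delta$, would satisfy $\Ext^i(M,E_y)=0$ for all $y$ and $i\ne1,2$. Then $\Psi M$ is locally a complex of free sheaves in degrees $-2$ and $-1$. It has proper support, so it is $\mathcal F[1]$ for a non-zero sheaf $\mathcal F$. For an ample line bundle $\mathcal L$, the number $\chi(\mathcal L^{-j},\Psi M)$ is a linear function of $\dimv M$, so it equals $m$. But it is negative for $j\gg0$.

At a $\C^*$-fixed polystable module, $Q^\circ$ is therefore a disjoint union of three-loop quivers. Consider one of them. Since $Y$ is smooth of dimension three, the abelianisation of $W^\circ$ vanishes. Its cubic term is the Yoneda product on $\Ext^*(\mathcal O_y,\mathcal O_y)=\bigwedge^*\C^3$, so we may take it to be $x[y,z]$. Any term of higher length with zero abelianisation is cyclically equivalent to
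\[
h_x[y,z]+h_y[z,x]+h_z[x,y].
\]
It is removed, to leading order, by subtracting $h_x,h_y,h_z$ from $x,y,z$. So we may take $W^\circ=x[y,z]$.

The BPS sheaf of this potential is $\Q\otimes\LL^{-3/2}$ on the locus $\mathbb A^3$ of scalar triples \cite[Theorem 5.1]{Dav2}. The BPS sheaf of a disjoint union of quivers vanishes in dimension vectors involving two components. Every $\C^*$-orbit in $\Msp^\theta_\dd$ has a fixed point in its closure, so Lemma~\ref{lem:local} describes the underlying perverse sheaf of $\sBPS^\theta_\dd$ everywhere. It is a rank one local system on $\{E_y^{\oplus n}\}\cong Y$, whose Hodge type is $\LL^{-3/2}$. It is constant, since $\pi_1(Y)=\pi_1(V/G)=1$ by \cite[Theorem 7.8]{Kol}.

It remains to compute $\HO(Y,\Q)$. This is pure, as $Y$ is smooth and retracts onto a projective fibre. By the McKay correspondence \cite{Bat,DL}, the Hodge--Deligne polynomial of $Y$ is $\sum_{[g]}(uv)^{3-\age(g)}$. Hence $\HO(Y,\Q)\cong\bigoplus_{[g]}\LL^{\age(g)}$.
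\end{proof}

\subsection{Modules supported away from the origin}

From here to the end of Section~\ref{sec:sink} we assume $\dd\notin\N\delta$. Then $c(M,N)\ge1$ for all non-zero semistable $M$ and $N$, since $c(M,N)$ is the geometric mean of the positive integers $c(M,M)$ and $c(N,N)$.

\begin{lemma}\label{lem:line}
The non-nilpotent stable modules form at most one $\C^*$-orbit. Any such module $L$ has $\dim\Ext^1_A(L,L)=1$.
\end{lemma}

\begin{proof}
The module $L$ is supported on a single orbit $Gv$ with $v\ne0$. Let $H$ be the stabiliser of $v$, and write $V=\C v\oplus U$ with $H<\SL(U)$. Taking the summand $L_v$ supported at $v$ is an equivalence onto the category of $H$-equivariant modules supported at $v$. The coordinate along $\C v$ acts on $L_v$ by a scalar, so $L_v$ is a module over $\Pi=\C[U]\rtimes H$.

The algebra $\Pi$ is $2$-Calabi--Yau. Its Euler form
\[
\chi_\Pi(B,B')=\dim\Hom(B,B')+\dim\Hom(B',B)-\dim\Ext^1_\Pi(B,B')
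\]
is even, and is the form \eqref{eq:c} for the group $H$. As $\dd\notin\Q\delta$, the $H$-representation $L_v$ is not a multiple of the regular one. Hence $\chi_\Pi(L_v,L_v)\ge2$, and $\Ext^1_\Pi(L_v,L_v)=0$. The K\"unneth formula gives the second assertion.

Let $L'$ be another non-nilpotent stable module. By \eqref{eq:c},
\[
0<|G|\,c(L,L')=\sum_{v,v'}\ \sum_{g\text{ fixing }v,v'}\bigl(3-\Tr(g,V)\bigr)\,\overline{\Tr(g,L_v)}\,\Tr(g,L'_{v'}),
\]
where $v$ and $v'$ run over the two supports. Only the identity fixes two independent vectors, and it contributes zero. So the inner sum is positive for some proportional pair $v,v'$. Rescaling $L'$, we may assume that $v=v'$ and $\chi_\Pi(L_v,L'_v)>0$. There is then a non-zero map between $L$ and $L'$ in one direction or the other, and it is an isomorphism by stability.
\end{proof}

If such a module $L$ exists, we write $L_0$ for the polystable limit of $\lambda\cdot L$ as $\lambda\to0$. It does not depend on the choice of $L$.

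\subsection{Deformations of graded bricks}

Let $E$ be a graded semistable module which is a \emph{brick}, meaning that its endomorphisms are scalars. Choose a graded complement $N\cong\Ext^1_Q(E,E)$ to the image of \eqref{eq:cx}. The representations $E_n=E+n$, for $n\in N$, form a miniversal deformation of the $Q$-representation $E$, and $\lambda\cdot E_n\cong E_{\lambda\cdot n}$.

An \emph{outflow} of $E$ is an $A$-module $E_n$, where $n\ne0$ lies in the sum of the positive weight spaces of $N$. By openness, an outflow is a semistable brick, and it is stable if $E$ is. It is not isomorphic to $E$, because the slice is transverse to the orbit of $E$.

As before, a homogeneous formal change of coordinates splits $f(E+n)$ into a non-degenerate quadratic form and a series $f_E$ on $\Ext^1_A(E,E)$, of weight $3$ and order at least three. A homogeneous series restricts to a polynomial on the positive weight subspace. So outflows correspond to the non-zero critical points of $f_E$ in that subspace. By Lemma~\ref{lem:ineq},
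\begin{equation}\label{eq:kappa}
\kappa(\Ext^1_A(E,E))=3-C(E,E)\le2 .
\end{equation}

\begin{lemma}\label{lem:brick}
Let $e=\dim\Ext^1_A(E,E)$.
\begin{enumerate}
\item[(a)] If $E$ has no outflow, then $e\le2$ and all weights are $1$. In particular $C(E,E)\le3$. In suitable coordinates, $f_E$ is $0$, $x^3$ or $x^3+y^3$, for $e=0,1,2$ respectively.
\item[(b)] If $E$ has a non-nilpotent stable outflow, then either $e=1$ and $f_E=0$, or $e=2$ and $f_E=xy^2$ in suitable homogeneous coordinates. In both cases the reduced critical locus is the $x$-axis, and $x$ has positive weight.
\end{enumerate}
\end{lemma}

The count of weights in part (a) is modelled on K.~Saito's treatment of isolated quasi-homogeneous singularities \cite{Sai}.

\begin{proof}
Let $x_1,\ldots,x_e$ be coordinates of weights $w_1,\ldots,w_e$.

(a) Let $k\ge2$, and restrict to the subspace of weights at least $k$. The derivative $\partial_if_E$ has weight $3-w_i$ and order at least two, so it vanishes there unless $w_i\le3-2k$. The origin is the only common zero of these derivatives. Hence there are at least as many weights $\le3-2k$ as there are weights $\ge k$.

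We can therefore match the weights $u\ge2$, in decreasing order, with distinct weights $v\le3-2u$. Each such pair contributes at least $2u\ge4$ to $\kappa$. An unmatched weight contributes $1$ if it equals $1$, and at least $3$ otherwise. By \eqref{eq:kappa}, all weights are $1$ and $e\le2$. Thus $f_E$ is a cubic form with an isolated critical point, and the list follows.

(b) Let $p$ be the corresponding critical point. Let $b>0$ be the least weight of a coordinate which is non-zero at $p$, and let this coordinate be $x_1$. By Lemma~\ref{lem:line}, the Hessian of $f_E$ along the curve $\lambda\cdot p$ has corank one. Its kernel is the tangent to the curve, whose first coordinate is non-zero. So the minor obtained by deleting the first row and column is non-zero along the curve. Its order in $\lambda$ is
\[
\sum_{i\ge2}(3-2w_i)=\kappa(\Ext^1_A(E,E))-3+2b<2b .
\]
Every entry of the Hessian vanishes at the origin, so has order at least $b$ in $\lambda$. Hence $e\le2$.

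If $e=1$, then $f_E=0$. If $e=2$, then $f_E=h^2g$, where $h$ is a homogeneous equation of the curve. The minor $\partial_2^2f_E$ has order less than $2b$ in $\lambda$, so it has a linear term. Thus $f_E$ has order three, and $h$ and $g$ have order one. On the curve $\partial_2^2f_E=2g(\partial_2h)^2$, so $g$ also has order less than $2b$ in $\lambda$. Its linear part is therefore independent of that of $h$. Take $x=g$ and $y=h$.
\end{proof}

\subsection{The list of local models}\label{sec:sink}

\begin{proof}[Proof of Proposition~\ref{prop:models}(2)]
Let $\mathcal N\subset\Msp^\theta_\dd$ be the reduced locus of nilpotent $A$-modules. It is projective. Call a fixed point of $\mathcal N$ a \emph{sink} if its Zariski tangent space has no positive weights. Every connected component contains a sink: embed it equivariantly and non-degenerately in a projective space, and take a limit point in the highest weight space. We will show that every sink has one of the listed local models and is isolated in $\mathcal N$. It follows that $\mathcal N$ is a finite set of sinks.

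Let $M=\bigoplus_{i=1}^sM_i^{\oplus k_i}$ be a sink, with all $k_i>0$. No other point of $\mathcal N$ tends to $M$ as $\lambda\to0$. By adding a complementary summand, we get:
\begin{itemize}
\item[$(*)$] if a nilpotent polystable module tends to a direct summand of $M$ as $\lambda\to0$, then it is isomorphic to that summand.
\end{itemize}
In particular any outflow of $M_i$ is non-nilpotent. So $M_i$ falls under case (a) or case (b) of Lemma~\ref{lem:brick}, and in case (b) we have $L_0\cong M_i$.

\smallskip
\noindent\emph{One vertex.} Suppose that $s=1$. We may take $f_{M_1}$ to be the abelianisation of $W^\circ$. A potential in one letter, or a cubic potential in two letters, is determined by its abelianisation. So we obtain (T1), (C1) or (C2), unless $f_{M_1}=xy^2$.

In that case, lift the change of coordinates to non-commuting variables. Then $W^\circ$ is $xy^2$ plus words of length at least four. Let $x$ have weight $w>0$, so that $y$ has weight $(3-w)/2$. If $w=1$, there are no such words of weight $3$. If $w\ge3$, a word of weight $3$ with $i$ letters $x$ and $j$ letters $y$ satisfies $i\ge1$ and
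\[
2w(i-1)=(w-3)(j-2).
\]
Together with $i+j\ge4$, this forces $j>i$. So the cyclic word contains $y^2$. Hence $W^\circ=(x+h)y^2$ with $h$ of order at least two, and we obtain (T3).

\smallskip
\noindent\emph{Several vertices.} Suppose that $s\ge2$. By Lemma~\ref{lem:ineq},
\begin{equation}\label{eq:two}
\sum_a(2w(a)-3)=2C(M_1,M_2)>0 ,
\end{equation}
where $a$ runs over the arrows of $Q^\circ$ between the vertices $1$ and $2$, in both directions. As $Q^\circ$ is symmetric, $\Ext^1_A(M_1,M_2)\ne0$. For non-zero $\xi$ in this space, let $E(\xi)$ be the corresponding extension. It is a brick with $\Hom(M_1,E(\xi))=0$. Moreover $\Hom(E(\xi),E(\xi'))=0$ unless $\xi$ and $\xi'$ are proportional.

Let $\xi_0$ be homogeneous of the largest weight, and put $E=E(\xi_0)$. After shifting the grading of $M_2$, this module is graded. We have $C(E,E)\ge c(E,E)\ge4$. By Lemma~\ref{lem:brick}(a), $E$ has an outflow $E'$.

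Suppose that $E'$ is nilpotent. By $(*)$, its stable factors are $M_1$ and $M_2$. By semicontinuity $\Hom(M_1,E')=0$, so $E'\cong E(\xi)$ for some $\xi$. Let $\xi'$ be the lowest weight component of $\xi$. Both $E$ and $E(\xi')$ are limits of $\lambda\cdot E'$, so $\Hom(E(\xi'),E)\ne0$ by semicontinuity. Thus $\xi'$ is proportional to $\xi_0$. By maximality of the weight, $\xi=\xi'$. Then $E'\cong E$, which is impossible.

So the brick $E'$ is supported away from the origin. By Lemma~\ref{lem:line}, all its stable factors lie in the orbit of $L$, and $M_1\oplus M_2$ is a sum of copies of $L_0$. Hence $E'$ is stable and $L_0\cong M_1\oplus M_2$. The same holds for any two vertices, so $s=2$. It also follows that $M_1$ and $M_2$ are in case (a), so all loops of $Q^\circ$ have weight $1$.

Lemma~\ref{lem:brick}(b) applies to $E$. It shows that the only $A$-modules near $E$ are $E$ itself and the modules $\lambda\cdot E'$. The $E(\xi)$ are nilpotent, so $\dim\Ext^1_A(M_1,M_2)=1$. Thus there is just one arrow in each direction, say $u$ and $v$. By \eqref{eq:two}, the cycle $uv$ has weight greater than $3$. Therefore $u$ and $v$ do not occur in $W^\circ$.

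The complete local ring of the moduli scheme of $A$-modules at $M_1\oplus M_2$ is then $(J_1\otimes J_2)[[uv]]$, where $J_i$ is the Jacobian ring of $f_{M_i}$. By Lemma~\ref{lem:line}, this scheme is reduced along the orbit of $L$. So $J_1=J_2=\C$, there are no loops, and we obtain (T2).

\smallskip
\noindent\emph{Conclusion.} In each model, all cycles have positive weight, except possibly those involving $y$ in (T3). In (T3), the relations $y^2=xy+yx=0$ show that $y$ generates a nilpotent ideal, so the traces of those cycles vanish on the reduced critical locus. The complete local ring of $\mathcal N$ at $M$ is generated by traces of cycles, and hence by elements of positive weight. Since $M$ is a sink, its tangent space is zero. Thus $M$ is isolated, as claimed.

Finally, $\Msp^\theta_\dd$ is projective over an affine cone, which $\C^*$ contracts to its vertex. The BPS sheaf is locally constant along the orbits and is supported on $A$-modules. So $\BPS^\theta_\dd$ is the sum of its stalks at the points of $\mathcal N$. By Lemma~\ref{lem:local}, and the same contraction argument for the models, these stalks are the groups $\BPS_\kk(Q^\circ,W^\circ)$.
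\end{proof}

\subsection{Proof of Theorem~\ref{thm:pure}: purity and the Tate property}

We record a consequence of \eqref{eq:int}, using that $\ee\mapsto(\ee,\ee)$ is additive modulo $2$ wherever $\langle\,,\rangle$ vanishes. The stacks on the left of \eqref{eq:int} are all pure, all even, or all Tate if and only if the same is true of the objects $\BPS^\theta_\ee\otimes\LL^{(1-(\ee,\ee))/2}$. The same holds for any symmetric quiver with potential.

\begin{lemma}\label{lem:modelcoh}
The stacks of representations of the models {\rm(T1)--(T3)} are Tate. Those of {\rm(C1)} are pure, and those of {\rm(C2)} are pure and even.
\end{lemma}

\begin{proof}
For (T1) and (T2) the cohomology is that of $\mathrm B\GL_\kk$.

For (T3), dimensional reduction \cite[Appendix A]{Dav1} identifies the compactly supported cohomology, up to an integer power of $\LL$, with that of $[\{y^2=0\}/\GL_k]$. This stack has finitely many points. Each stabiliser is an extension of a product of general linear groups by a unipotent group. So each stratum is Tate, the connecting maps vanish by parity, and the stack is Tate.

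For (C1), pull $\Tr(x^3)$ back along the proper surjection $\tilde{\mathfrak{gl}}_k\to\mathfrak{gl}_k$ of Grothendieck and Springer. The source is a vector bundle over $\mathrm{Fl}_k\times\C^k$, where $\mathrm{Fl}_k$ is the flag variety, and the function becomes $\sum x_i^3$. So $\HO(\mathfrak{gl}_k,\varphi_{\Tr x^3}\Q)$ is a summand of
\[
\HO(\mathrm{Fl}_k,\Q)\otimes\HO(\mathbb A^1,\varphi_{x^3}\Q)^{\otimes k}.
\]
The object $\HO(\mathbb A^1,\varphi_{x^3}\Q)$ has degree one and weight one. The summand is therefore pure, and lies in degrees congruent to $k$ modulo $2$. For (C2), the Thom--Sebastiani theorem gives its tensor square. In both cases the spectral sequence for $\GL_k$-equivariant cohomology degenerates by parity.
\end{proof}

By Proposition~\ref{prop:models} and Lemma~\ref{lem:modelcoh}, $\Mst^\theta_\dd$ is pure whenever $\theta$ is attractive for $\dd$. We now argue by induction on $|\dd|$. For any $\theta\in\dd^\perp$, the isomorphism \eqref{eq:hn} expresses $\HO(\Mst_\dd)_\vir$ as the sum of $\HO(\Mst^\theta_\dd)_\vir$ and of products of semistable terms of smaller dimension. Taking $\theta$ attractive shows that $\Mst_\dd$ is pure. Taking $\theta$ arbitrary then shows that every $\Mst^\theta_\dd$ is pure.

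The stack of framed representations of dimension $\dd+\infty$ is a vector bundle over $\Mst_\dd\times\mathrm B\C^*$. By \eqref{eq:hn} for the framed quiver, the cohomology of $\ncHilb^\dd\times\mathrm B\C^*$ is a summand of its cohomology. So $\ncHilb^\dd$ is pure. This proves (1).

Once the normalisations are removed, \eqref{eq:hn} involves only integer powers of $\LL$. The same arguments therefore prove the last sentence of the theorem. They also show that all the $\Mst_\dd$ are even if the model (C1) never occurs, and Tate if neither (C1) nor (C2) occurs.

Suppose that $V$ is reducible or that $\mu_3\subset G$. Then there is a second action of $\C^*$ on the arrows of $Q$, for which $f$ has weight one. In the first case, scale a one-dimensional summand of $V$. In the second, scale the arrows leaving the vertices with trivial central character on $\mu_3$.

A stable module $M$ of type (C1) or (C2) is an isolated critical point in the smooth moduli space of stable representations, so it is fixed by this action. The form $x^3$ or $x^3+y^3$ on $\Ext^1_A(M,M)$ would then have weight one. But a connected group preserving one of these forms up to scale acts by scalars, so the weight is divisible by three. This proves the ``if'' part of (2).

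\subsection{Proof of Theorem~\ref{thm:pure}: the remaining groups}

Now let $V$ be irreducible and $\mu_3\not\subset G$. By the classification of finite subgroups of $\SL_3(\C)$ \cite{YY}, $G$ is monomial, or $A_5$, or $\mathrm{PSL}_2(\mathbb F_7)$.

For $G\not\cong A_4$, we will find a vertex $\rho$ with exactly one loop, such that no orbit in $V\setminus\{0\}$ has size dividing $\dim\rho$. Every $A$-module with underlying representation $\rho$ is then nilpotent. So the corresponding stack is $\mathbb A^1\times\mathrm B\C^*$, with $f$ a non-zero multiple of $x^3$. This stack is not even.

For $G\cong S_4$ or $A_5$, take $\rho=V$. It occurs once in $V\otimes V$, and an orbit of size at most three cannot span $V$, since its sum is zero. For $\mathrm{PSL}_2(\mathbb F_7)$, take the representation of dimension $8$. The character table gives $(3\cdot64-24)/168=1$ loop. A proper subgroup of index dividing $8$ is non-abelian of order $21$, so it does not embed in $\SL_2(\C)$ and fixes no vector.

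Let $G$ be monomial, with diagonal subgroup $D\ne1$, so that $G/D$ is $A_3$ or $S_3$. Identify the character lattice of the diagonal torus with $\Z[\omega]$, where $\omega=e^{2\pi i/3}$, so that the weights of $V^*$ are $1,\omega,\omega^2$. The character group of $D$ is $\Z[\omega]/I$ for a proper ideal $I$. Since $\mu_3\not\subset G$, this ideal is prime to $3$. If $G/D=S_3$, then $I=\bar I$, so $I=(n)$ for a positive integer $n$. The case $I=(2)$ gives $A_4$ and $S_4$, so assume $I\ne(2)$.

The character $\psi=(\omega-1)^{-1}$ has conjugates $\epsilon\psi$, where $\epsilon$ runs over the cube roots of unity if $G/D=A_3$, and over the sixth roots if $G/D=S_3$. They are distinct, so $\psi$ induces an irreducible representation $\rho$ of dimension $3$ or $6$. The loops at $\rho$ correspond to the pairs $(\epsilon,j)$, with $j\in\Z/3$, such that
\[
\epsilon-1-\omega^j(\omega-1)\in I .
\]
This element is zero only for $(\epsilon,j)=(\omega,0)$. If $G/D=A_3$, its other values divide $6$. If $G/D=S_3$, they have absolute value less than $4\le n$. In neither case do they lie in $I$, so there is exactly one loop.

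Suppose that $G$ has an orbit in $V\setminus\{0\}$ of size dividing $6$. Since $|D|$ is prime to $3$, the $D$-orbits in it have size at most two. The orbit spans $V$, so all squares in $D$ are trivial. This contradicts $I\ne(2)$.

Finally let $G\cong A_4$, with characters $\rho_0,\rho_1,\rho_2$ and $\rho_3=V$. The vertex $V$ has two loops, and every $A$-module with underlying representation $V$ is nilpotent. Its simple module therefore has type (C2). The monodromy of $x^3+y^3$ is non-trivial, so the corresponding stack is not Tate.

It remains to show that (C1) does not occur for $A_4$. Here $\langle\,,\rangle=0$, so every generic $\theta$ is attractive, and $C=c$ by the proof of Lemma~\ref{lem:ineq}. A $\theta$-stable module $M$ of type (C1) and dimension $\ee$ would satisfy
\[
2=c(\ee,\ee)=(e_3-e_0-e_1-e_2)^2+\sum_{0\le i<j\le2}(e_i-e_j)^2 .
\]
Thus $\ee$ is primitive, $e_3=e_0+e_1+e_2$, and $\alpha=(e_0,e_1,e_2)$ is a real root of affine type $A_2$. In other words, $\rho_\ee$ is induced from the representation $\alpha$ of a subgroup $H$ of order three, which is the stabiliser of a vector $v\ne0$.

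The pull-back of $\theta$ is generic for $\alpha$. For an indivisible root and a generic stability condition, the preprojective algebra has a stable module \cite{CBV}. Placing it at $v$ and inducing gives a non-nilpotent stable $A$-module $L$ of dimension $\ee$. Its limit $L_0$ is stable, because $\ee$ is primitive. It is not isomorphic to $M$, which is an isolated point of the moduli space. Perturb $\theta$ to be generic for $2\ee$. The local quiver at $M\oplus L_0$ then has two vertices and a loop, contradicting Proposition~\ref{prop:models}. This completes the proof of (2) and (3). \qed

\end{document}
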